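# A short proof of the $L_p$ fixed point theorem for ergodic actions of Kazhdan groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czuroń and Kalantar proved that a continuous affine isometric action on $L_p$, $1\le p<\infty$, of a group with a finite Kazhdan set has a fixed point, provided its linear part comes from an ergodic action preserving a finite measure. We give a short proof from the definition of a Kazhdan set, using only basic measure theory. The main step is one truncation followed by the triangle inequality. The proof treats all $p$ at once and applies to every topological group with property (T).

## 1. Introduction

### The theorem

A subset $S$ of a topological group $G$ is a *Kazhdan set* if there is $\kappa>0$ such that every strongly continuous unitary representation $\rho$ of $G$ without nonzero invariant vectors satisfies
$$
\sup_{s\in S}\|\rho(s)\xi-\xi\|\ \ge\ \kappa\|\xi\|\qquad\text{for all }\xi. \tag{K}
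$$
The group has *property (T)* if it has a compact Kazhdan set.

Let $G$ act by measure-preserving transformations on a finite measure space $(\Omega,\mu)$. All identities, including the action law, are understood almost everywhere, and the null set may depend on the group elements involved. The action is *ergodic* if every invariant measurable function is constant. We write $L_p=L_p(\Omega,\mu;\mathbb K)$, where $\mathbb K=\mathbb R$ or $\mathbb C$.

**Theorem.** *Let $G$ be a topological group with a compact (for instance, finite) Kazhdan set. Let $G\curvearrowright(\Omega,\mu)$ be an ergodic measure-preserving action on a finite measure space, and let $1\le p<\infty$. Let $\alpha$ be an action of $G$ on $L_p$, with continuous orbit maps, of the form*
$$
(\alpha_g f)(\omega)=\chi_g(\omega)\,f(g^{-1}\omega)+b_g(\omega), \tag{1}
$$
*where $\chi_g$ is measurable with $|\chi_g|=1$, and $b_g\in L_p$. Then $\alpha$ has a fixed point in $L_p$.*

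The actions (1) are the continuous affine isometric actions whose linear part $\pi$ has $G\curvearrowright(\Omega,\mu)$ as its Banach–Lamperti action. The conclusion says that $H^1(G,\pi)=0$. In the notation of [CK], $G$ has property $\mathcal F^0_{L_p}$ for every $p\in[1,\infty)$.

### Previous results

For $1\le p\le2$, property (T) gives a fixed point for every continuous affine isometric action on $L_p$. This is due to Delorme [D] for $p=2$, to Bader, Furman, Gelander and Monod [BFGM] for $1<p<2$, and to Bader, Gelander and Monod [BGM] for $p=1$. See [MS] for general topological groups. For $p>2$, the Theorem was known in three cases.

- Lavy and Olivier [LO] proved it for countable discrete groups.
- Czuroń and Kalantar [CK, Theorem 1] proved it for groups with a finite Kazhdan set. They take a fixed point in $L_2$ and show that it lies in weak $L_p$. They then reach $L_p$ by a long analysis of level sets, modelled on Marcinkiewicz interpolation.
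- Marrakchi and de la Salle [MS, Theorem 3] proved it for locally compact groups with property (T). Their result also covers non-ergodic actions and noncommutative $L_p$-spaces, which we do not consider.

The proof in [MS] is the simplest earlier one that I know. It rests on the existence of a unique harmonic representative in each cohomology class. This requires a spectral gap on $L_p$ (see [BFGM]) and, through uniform convexity, an averaging operator that is a strict contraction modulo invariant vectors (see [DN]). The problem is then reduced to Delorme's theorem.

### What is new

Formula (1) makes sense for every measurable $f$. We show that every measurable fixed point lies in $L_p$ (Lemma 1), and that a measurable fixed point exists (Lemma 2). This proof improves on the earlier ones in three ways.

1. **The range $p>2$ becomes elementary.** If one quotes the range $p\le 2$, as the earlier proofs do, then Lemma 1 is the whole argument. It replaces both the weak-$L_p$ theorem and the main lemma of [CK]. It needs no harmonic cocycles, averaging operators, uniform convexity, interpolation, or spectral gap theorem for $L_p$.
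2. **Nothing needs to be quoted.** Lemma 2 removes the dependence on [D], [BFGM] and [BGM]. The complete proof uses (K) twice and is the same for every $p$, including $p=1$.
3. **Neither a finite Kazhdan set nor local compactness is needed.** The Theorem therefore answers the question of Lavy and Olivier, as stated in [CK, Question 1], for all topological groups. To my knowledge, this had not been done for groups that are not locally compact and have no finite Kazhdan set.

Several ingredients are borrowed. The reduction to the integrability of $|f|$ is the one used in [CK]. Passing from $L_p$ to $L_2$ by the power $p/2$ is the Mazur map device of [M] and [BFGM], and truncation is a standard companion of Poincaré inequalities. For $p=2$ and countable groups, a version of Lemma 1 appears with a different proof in [ISW, Theorem 7.4]. For locally compact second countable groups, Lemma 2 follows from the Schmidt–Zimmer theorem on cocycles into amenable groups ([S], [Z, Theorem 9.1.1]). Our direct proof follows their idea of using Følner sets in the fibres.

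## 2. Notation

We keep the hypotheses of the Theorem and normalize $\mu(\Omega)=1$. Fix a compact Kazhdan set $S$ with constant $\kappa$. Since $b_g=\alpha_g0$ is continuous in $g$,
$$
M:=\sup_{s\in S}\|b_s\|_p<\infty .
$$

Write $(gu)(\omega)=u(g^{-1}\omega)$. This defines a unitary representation on $L_2(\Omega,\mu;\mathbb C)$, and it is strongly continuous. Indeed, the indicator $g\mathbf 1_A=|\alpha_g\mathbf 1_A-\alpha_g0|$ depends continuously on $g$ in $L_p$, hence also in $L_2$, and indicators span a dense subspace.

By ergodicity, there is no nonzero invariant vector of mean zero. So (K) gives
$$
\kappa\,\Big\|\xi-\int\xi\,d\mu\Big\|_2\ \le\ \sup_{s\in S}\|s\xi-\xi\|_2\qquad(\xi\in L_2). \tag{2}
$$

## 3. Measurable fixed points lie in $L_p$

**Lemma 1.** *If $u:\Omega\to[0,\infty)$ is measurable and $\|su-u\|_p\le M$ for all $s\in S$, then $u\in L_p$.*

*Proof.* Suppose not. Put $u_n=\min(u,n)$ and $a_n=\|u_n\|_p$. By monotone convergence $a_n\to\infty$, and we consider only those $n$ with $a_n>M$. The functions
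$$
\xi_n=(u_n/a_n)^{p/2}
$$
are unit vectors in $L_2$. They tend to $0$ pointwise, because $u_n\le u<\infty$.

Let $s\in S$. Truncation is $1$-Lipschitz, so
$$
u_n\le\min(u_n,su_n)+|su-u|.
$$
The triangle inequality gives $\|\min(u_n,su_n)\|_p\ge a_n-M$. Hence
$$
\langle s\xi_n,\xi_n\rangle
\ \ge\ a_n^{-p}\int\min(u_n,su_n)^p\,d\mu
\ \ge\ \Big(1-\frac M{a_n}\Big)^p .
$$
Thus $\|s\xi_n-\xi_n\|_2^2=2-2\langle s\xi_n,\xi_n\rangle$ tends to $0$ uniformly in $s\in S$.

By (2), $\|\xi_n-c_n\|_2\to0$, where $c_n=\int\xi_n\,d\mu\ge0$. Since $\|\xi_n\|_2=1$, we get $c_n\to1$. So $\xi_n\to1$ in $L_2$, which is impossible because $\xi_n\to0$ pointwise. $\square$

**Corollary.** *If $f:\Omega\to\mathbb K$ is measurable and $\alpha_gf=f$ for all $g\in G$, then $f\in L_p$.*

*Proof.* By (1), $\big|\,g|f|-|f|\,\big|\le|b_g|$. Apply Lemma 1 to $u=|f|$. $\square$

**Remark.** This already settles the range $p>2$ if one accepts Delorme's theorem: every continuous affine isometric action on a Hilbert space of a topological group with property (T) has a fixed point [D; BHV, Theorem 2.12.4]. Indeed, $L_p$ embeds continuously and densely in $L_2$, so (1) defines such an action on $L_2$. Its fixed point lies in $L_p$ by the Corollary. The next section makes this citation unnecessary and covers all $p\ge1$.

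## 4. A measurable fixed point exists

We let $G$ act on $\Omega\times\mathbb K$, find an invariant set with bounded fibres, and take the centroid of each fibre.

**Lemma 2.** *There is a measurable $f:\Omega\to\mathbb K$ such that $\alpha_gf=f$ for all $g\in G$.*

*Proof.* Multiplying all the $b_g$ by a constant $t>0$ conjugates $\alpha$ by a dilation. So we may assume $4M<\kappa^2$.

Let $\lambda$ be Lebesgue measure on $\mathbb K$, and define
$$
T_g(\omega,z)=\big(g\omega,\ \chi_g(g\omega)z+b_g(g\omega)\big).
$$
This map sends the fibre over $\omega$ onto the fibre over $g\omega$ by an affine isometry, so it preserves $\mu\otimes\lambda$. It sends the graph of a function $h$ to the graph of $\alpha_gh$. An affine map of $\mathbb K$ is determined by its values at $0$ and $1$, so taking $h=0$ and $h=1$ shows that $T_gT_{g'}=T_{gg'}$. Thus $G$ acts unitarily on $L_2(\Omega\times\mathbb K;\mathbb C)$.

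*An invariant vector.* For $h\in L_p$, let $e_h$ be the indicator of the tube
$$
\{(\omega,z):|z-h(\omega)|\le1\}.
$$
Then $g\,e_h=e_{\alpha_gh}$. Two unit balls in $\mathbb K$ whose centres are at distance $d$ have symmetric difference of measure at most $4d$. (In $\mathbb R$ it is at most $2d$. In $\mathbb C$, slice parallel to the line through the centres.) Therefore
$$
\|e_h-e_{h'}\|_2^2\ \le\ 4\|h-h'\|_1\ \le\ 4\|h-h'\|_p . \tag{3}
$$

By (3), each map $g\mapsto g\,e_h$ is continuous. So the representation on the closed linear span of the $e_h$ is strongly continuous. Again by (3),
$$
\sup_{s\in S}\|s\,e_0-e_0\|_2\le2\sqrt M<\kappa\le\kappa\|e_0\|_2 .
$$
By (K), there is a nonzero invariant vector $\xi\in L_2(\Omega\times\mathbb K;\mathbb C)$.

*Centroids.* Put
$$
F(\omega,z)=\int_{|w-z|\le1}|\xi(\omega,w)|^2\,d\lambda(w).
$$
By Tonelli's theorem, $F$ is measurable and has positive integral. Choose $c>0$ such that $E=\{F>c\}$ has positive measure, and let $E_\omega\subset\mathbb K$ be its fibre over $\omega$.

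For almost every $\omega$, the function $|\xi(\omega,\cdot)|^2$ is integrable. For such $\omega$ we have $F(\omega,z)\to0$ as $|z|\to\infty$, so $E_\omega$ is bounded.

Fix $g\in G$. Since $\xi$ is invariant and $T_g$ is isometric on fibres, $F\circ T_g=F$ on almost every fibre. So $T_g$ carries $E_\omega$ onto $E_{g\omega}$ for almost every $\omega$. By ergodicity, $\lambda(E_\omega)$ is almost everywhere constant, and this constant is positive because $E$ has positive measure. Hence the centroid
$$
f(\omega)=\frac1{\lambda(E_\omega)}\int_{E_\omega}z\,d\lambda(z)
$$
is defined almost everywhere, and it is measurable by Tonelli's theorem.

Affine isometries carry centroids to centroids. So each $T_g$ preserves the graph of $f$, which means that $\alpha_gf=f$. $\square$

**Proof of the Theorem.** Lemma 2 gives a measurable fixed point, and it lies in $L_p$ by the Corollary. $\square$
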